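\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lef}{\mathrm{Lef}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The two Lefschetz properties of a $K$-contact manifold]{A short proof that the two Lefschetz properties of a $K$-contact manifold agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact $K$-contact manifold may satisfy a Hard Lefschetz property in basic cohomology, or one in de Rham cohomology. Yi Lin proved that the two are equivalent. We obtain both implications from one observation: if the transverse Lefschetz maps in degrees $k-1$ and $k-2$ are bijective, then the one in degree $k$ is the direct sum of the de Rham Lefschetz map and an isomorphism. The proof uses the Gysin sequence and linear algebra. It needs no Hodge theory, no Poincar\'e duality, and no finiteness theorem for cohomology.
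\end{abstract}

\maketitle

\section{Introduction}

The Hard Lefschetz theorem of K\"ahler geometry has two analogues on a compact Sasakian manifold $(M,\eta)$ of dimension $2n+1$. El Kacimi-Alaoui \cite{EKA90} showed that, for $0\le k\le n$, multiplication by $(d\eta)^{n-k}$ is an isomorphism between the basic cohomology groups of degrees $k$ and $2n-k$. Cappelletti-Montano, De Nicola and Yudin \cite{CNY15} showed that the rule
\[
[\beta]\longmapsto[\eta\wedge(d\eta)^{n-k}\wedge\beta],
\]
applied to closed primitive basic forms $\beta$, is an isomorphism from $H^k(M)$ to $H^{2n+1-k}(M)$. On a general contact manifold this rule is only a relation. A class may have no such representative, or several that give different values.

Lin \cite[Theorem 4.4]{L13} proved that on any compact $K$-contact manifold each of these two conclusions implies the other. To show that the relation is a map, he uses symplectic Hodge theory on basic forms, including Mathieu's theorem and the $d\delta$-lemma. His converse is a separate induction, which uses Poincar\'e duality for both de Rham and basic cohomology. He later refined the theorem to a range of degrees $k\le s$, again by Hodge theory \cite[Theorem 6.3]{L16}.

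More elementary arguments have appeared since. Cappelletti-Montano, De Nicola, Marrero and Yudin \cite[Section 4]{CNMY19} use a Gysin sequence to construct the inverse of a Lefschetz map on a Vaisman manifold. Andrada and Garrone \cite{AG26} prove a Lie algebra analogue of Lin's theorem in degrees at most one. The closest work is that of Royo Prieto, Saralegi-Aranguren and Wolak \cite{RSW24}, who extend the equivalence to isometric flows by means of the Gysin sequence and primitive basic cohomology. The idea of a proof without Hodge theory is therefore not new here. As we recall their argument (we did not have the text at hand), it treats the two implications separately, checking injectivity and surjectivity in each.

The simplification offered here is that neither implication needs an argument of its own. We split the target of the transverse Lefschetz map as well as its source. The map becomes block diagonal: one block is an isomorphism coming from degree $k-2$, and the graph of the other is the relation above. This one identification shows that the relation is everywhere defined and single valued, and that it has the same kernel and cokernel as the transverse map. Lin's theorem and its refinement follow at once. The only results we quote for the proof are two textbook facts on compact group actions.

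Section \ref{sec:primitive} recalls primitive forms, and Section \ref{sec:contact} recalls the Gysin sequence and the two Lefschetz properties. This material is known, and proofs are included for completeness. Section \ref{sec:main} proves the theorem and draws some consequences.

\section{Review of primitive basic forms}\label{sec:primitive}

Let $(M,\eta)$ be a contact manifold of dimension $2n+1$, and put $\omega=d\eta$. The Reeb field $\xi$ is defined by $\iota_\xi\eta=1$ and $\iota_\xi\omega=0$. A form $\alpha$ is \emph{horizontal} if $\iota_\xi\alpha=0$, \emph{invariant} if $\mathcal L_\xi\alpha=0$, and \emph{basic} if it is both. By Cartan's formula, $\eta$ is invariant and every closed horizontal form is basic.

The basic forms make up a complex $\Omega_B^*$, which vanishes outside the degrees $0,\dots,2n$. We write $H_B^*$ for its cohomology, $[\alpha]_B$ for a basic class, and $[\alpha]$ for a de Rham class. Coefficients are real. The letter $L$ denotes multiplication by $\omega$, on forms and on $H_B^*$. For $0\le k\le n$, the closed primitive forms and the primitive classes are
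\begin{align*}
Z^k&=\{\beta\in\Omega^k(M)\mid \iota_\xi\beta=0,\ d\beta=0,\ L^{n-k+1}\beta=0\},\\
P^k&=\ker\bigl(L^{n-k+1}\colon H_B^k\to H_B^{2n-k+2}\bigr).
\end{align*}

Recall that on a symplectic vector space $(V,\omega)$ of dimension $2n$, the map
\begin{equation}\label{eq:linear}
L^r\colon \Lambda^{n-r}V^*\to\Lambda^{n+r}V^*
\end{equation}
is bijective for all $r\ge0$. The standard proof (cf.\ \cite[Section 1.1]{BGG03}) is by descending induction, the cases $r\ge n$ being clear. If $r<n$ and $L^r\alpha=0$, then $0=\iota_v(L^{r+1}\alpha)=L^{r+1}\iota_v\alpha$ for every $v\in V$. So every $\iota_v\alpha$ vanishes, and $\alpha=0$. Thus \eqref{eq:linear} is an injection between spaces of equal dimension.

The next lemma and its proof are the basic-form version of an argument of Yan \cite{Yan96}.

\begin{lemma}\label{lem:rep}
For $0\le k\le n$, we have $P^k=\{[\beta]_B\mid\beta\in Z^k\}$.
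\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. Put $r=n-k+1$. Applying \eqref{eq:linear} to the fibres of $TM/\R\xi$, we see that $L^r$ is a bijection from horizontal $(k-1)$-forms to horizontal $(2n-k+1)$-forms. It commutes with $\mathcal L_\xi$, so it restricts to a bijection $\Omega_B^{k-1}\to\Omega_B^{2n-k+1}$. Hence, if $[\alpha]_B\in P^k$, we can write $L^r\alpha=d(L^r\tau)$ with $\tau\in\Omega_B^{k-1}$. Then $\alpha-d\tau$ lies in $Z^k$ and represents $[\alpha]_B$.
\end{proof}

\section{Review of $K$-contact geometry}\label{sec:contact}

A contact manifold $(M,\eta)$ is \emph{$K$-contact} if $\xi$ is a Killing field for some contact metric associated with $\eta$. Sasakian manifolds are examples. We use only that the flow of $\xi$ preserves a Riemannian metric.

\begin{proposition}[Gysin sequence, cf.\ {\cite[Section 7.2]{BG08}}]\label{prop:gysin}
A compact $K$-contact manifold has a long exact sequence
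\begin{equation}\label{eq:gysin}
\cdots\to H_B^{p-2}\xrightarrow{L}H_B^p\xrightarrow{i}H^p(M)\xrightarrow{j}H_B^{p-1}\xrightarrow{L}H_B^{p+1}\to\cdots,
\end{equation}
where $i[\alpha]_B=[\alpha]$, and $j[\gamma]=[\iota_\xi\gamma]_B$ for every closed invariant form $\gamma$.
\end{proposition}

\begin{proof}
The isometry group of a compact Riemannian manifold is a compact Lie group \cite[Chapter II]{K72}. So the closure $G$ of the Reeb flow in it is a compact connected Lie group, and the complex $\Omega^*_{\mathrm{inv}}$ of invariant forms consists exactly of the $G$-invariant forms. For an action of such a group, the inclusion of the invariant forms into $\Omega^*(M)$ induces an isomorphism in cohomology \cite[Chapter IV]{GHV73}. Now \eqref{eq:gysin} is the cohomology sequence of
\[
0\to\Omega_B^*\to\Omega^*_{\mathrm{inv}}\xrightarrow{\iota_\xi}\Omega_B^{*-1}\to0,
\]
where the last complex has differential $-d$. Indeed, a basic form $\alpha$ lifts to $\eta\wedge\alpha$, and $d(\eta\wedge\alpha)=L\alpha$ when $\alpha$ is closed.
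\end{proof}

\begin{definition}\label{def:THL}
For an integer $k\le n$, put
\[
T_k=L^{n-k}\colon H_B^k\to H_B^{2n-k}.
\]
We say that $(M,\eta)$ has the \emph{transverse Hard Lefschetz property} if $T_0,\dots,T_n$ are bijective.
\end{definition}

For $k<0$ the source and target of $T_k$ are both zero, so $T_k$ is bijective.

\begin{definition}[\cite{CNY15}]\label{def:HL}
For $0\le k\le n$, the \emph{Lefschetz relation} is
\[
\mathcal R_k=\bigl\{([\beta],[\eta\wedge L^{n-k}\beta])\bigm|\beta\in Z^k\bigr\}\subset H^k(M)\times H^{2n+1-k}(M).
\]
Here $\eta\wedge L^{n-k}\beta$ is closed, because its differential is $L^{n-k+1}\beta=0$. We say that $(M,\eta)$ has the \emph{Hard Lefschetz property} if each $\mathcal R_k$ is the graph of an isomorphism $H^k(M)\to H^{2n+1-k}(M)$.
\end{definition}

\section{The Hard Lefschetz equivalence for $K$-contact manifolds}\label{sec:main}

In this section $(M,\eta)$ is a compact $K$-contact manifold of dimension $2n+1$. We use the following elementary fact. If a composite of linear maps $U\xrightarrow{f}V\xrightarrow{g}W$ is bijective, then $f$ is injective, $g$ is surjective, and
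\begin{equation}\label{eq:split}
V=\ker g\oplus\im f,
\end{equation}
the projection onto $\im f$ being $f(gf)^{-1}g$.

\begin{lemma}\label{lem:main}
Let $0\le k\le n$, and suppose that $T_{k-1}$ and $T_{k-2}$ are bijective. Then $\mathcal R_k$ is the graph of a linear map $\Lef_k\colon H^k(M)\to H^{2n+1-k}(M)$. Up to isomorphisms of its source and target, $T_k$ is the direct sum of $\Lef_k$ and an isomorphism. In particular, $\Lef_k$ is bijective if and only if $T_k$ is.
\end{lemma}

\begin{proof}
Put $Q=\ker(L\colon H_B^{2n-k}\to H_B^{2n-k+2})$.

\smallskip
\noindent\textbf{Step 1.} The bijection $T_{k-2}$ is the composite
\[
H_B^{k-2}\xrightarrow{\ L\ }H_B^k\xrightarrow{\ T_k\ }H_B^{2n-k}\xrightarrow{\ L\ }H_B^{2n-k+2}.
\]
Applying \eqref{eq:split} at each of the two middle terms gives
\[
H_B^k=P^k\oplus LH_B^{k-2},\qquad H_B^{2n-k}=Q\oplus T_kLH_B^{k-2}.
\]
The map $T_k$ sends $P^k$ into $Q$. It sends $LH_B^{k-2}$ bijectively onto $T_kLH_B^{k-2}$, since $T_kL$ is injective. So $T_k$ is the direct sum of its restriction $P^k\to Q$ and an isomorphism.

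\smallskip
\noindent\textbf{Step 2.} The bijection $T_{k-1}$ is a positive power of $L$. Its first factor $L\colon H_B^{k-1}\to H_B^{k+1}$ is injective, so by \eqref{eq:gysin} the map $i\colon H_B^k\to H^k(M)$ is onto, with kernel $LH_B^{k-2}$. Its last factor $L\colon H_B^{2n-k-1}\to H_B^{2n-k+1}$ is surjective, so by \eqref{eq:gysin} the map $j$ is injective on $H^{2n+1-k}(M)$, with image $Q$. We thus have isomorphisms
\[
i\colon P^k\xrightarrow{\ \cong\ }H^k(M),\qquad j\colon H^{2n+1-k}(M)\xrightarrow{\ \cong\ }Q.
\]

\smallskip
\noindent\textbf{Step 3.} For $\beta\in Z^k$ the form $\eta\wedge L^{n-k}\beta$ is closed and invariant, and contracting it with $\xi$ gives $j[\eta\wedge L^{n-k}\beta]=T_k[\beta]_B$. By Lemma \ref{lem:rep},
\[
\mathcal R_k=\{(ix,\ j^{-1}T_kx)\mid x\in P^k\}.
\]
Under the isomorphisms of Step 2, this is the graph of $T_k\colon P^k\to Q$.
\end{proof}

\begin{theorem}[Lin \cite{L13,L16}]\label{thm:main}
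A compact $K$-contact manifold of dimension $2n+1$ has the Hard Lefschetz property if and only if it has the transverse Hard Lefschetz property. More precisely, for each $0\le s\le n$, the relations $\mathcal R_0,\dots,\mathcal R_s$ are graphs of isomorphisms if and only if $T_0,\dots,T_s$ are bijective.
\end{theorem}

\begin{proof}
If $T_0,\dots,T_s$ are bijective, Lemma \ref{lem:main} applies to every $0\le k\le s$ and shows that $\mathcal R_k$ is the graph of an isomorphism. Otherwise it applies to the least $k\le s$ for which $T_k$ is not bijective, and shows that $\mathcal R_k$ is the graph of a map that is not an isomorphism.
\end{proof}

\begin{remark}
The splitting of $H_B^k$, the isomorphism $i\colon P^k\to H^k(M)$ and the formula for $j$ in Step 3 all occur in \cite[Section 4]{L13}. The saving comes from the corresponding statements above the middle degree. The injectivity of $j$ replaces Mathieu's theorem and the $d\delta$-lemma. The splitting of $H_B^{2n-k}$, with $Q=\im j$, replaces both duality theorems and the separate proof of the converse.
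\end{remark}

If we also use ordinary Poincar\'e duality, Lemma \ref{lem:main} shows that most of Definition \ref{def:HL} is redundant on a $K$-contact manifold.

\begin{corollary}
For a compact $K$-contact manifold of dimension $2n+1$, the following are equivalent.
\begin{itemize}
\item[1)] The Hard Lefschetz property holds.
\item[2)] For $0\le k\le n$, every class in $H^{2n+1-k}(M)$ contains a form $\eta\wedge L^{n-k}\beta$ with $\beta\in Z^k$.
\item[3)] For $0\le k\le n$ and $\beta\in Z^k$, if $\eta\wedge L^{n-k}\beta$ is exact, then so is $\beta$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly 1) implies 2) and 3). If 1) fails, then by Theorem \ref{thm:main} there is a least $k$ for which $T_k$ is not bijective. By Lemma \ref{lem:main}, $\Lef_k$ is defined and is not bijective. Its source and target have the same finite dimension by Poincar\'e duality. So it is neither surjective nor injective, and both 2) and 3) fail.
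\end{proof}

\begin{remark}
Let $(\mathfrak g,\eta)$ be a contact Lie algebra with central Reeb vector $\xi$, and let $\mathfrak h=\mathfrak g/\R\xi$ be its symplectic quotient. Every element of $\Lambda^*\mathfrak g^*$ is invariant, and the basic complex is $\Lambda^*\mathfrak h^*$. Hence \eqref{eq:gysin} holds with no appeal to group actions, and the proofs of Lemma \ref{lem:rep}, Lemma \ref{lem:main} and Theorem \ref{thm:main} apply unchanged. So $\mathfrak g$ is Lefschetz in all degrees $k\le s$ if and only if $\mathfrak h$ is. For $s=1$ and $\mathfrak g$ unimodular, this is \cite[Theorem 1.1]{AG26}.
\end{remark}

\end{document}
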